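# Smallest exotic quotients of surface braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a finite quotient of the surface braid group $B_n(\Sigma_g)$ is nilpotent, maps onto $S_n$, or is very large. For $n\ge 50g+400$, the least order in the third case is $3^{(1/2+o(1))4^g(n+2g-2)^2}$. Unless $g=1$ and $n$ is even, we determine it up to a factor independent of $n$. We also classify the non-nilpotent quotients of order at most $2^{n-1}n!$ for all $n\ge5$, and find the smallest nonabelian simple quotient of the Artin braid group for $n\ge400$.

## 1 Introduction

Let $\Sigma_g$ be a closed oriented surface of genus $g\ge1$. Its braid group $B_n(\Sigma_g)$ is the fundamental group of the space of $n$-element subsets of $\Sigma_g$. It contains the Artin braid group $B_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$ and maps onto $S_n$. Throughout, $n\ge5$, and $G$ denotes a finite quotient.

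Kolay [13] proved that a noncyclic quotient of $B_n$ has order at least $n!$, with equality only for $S_n$. Tan [17] showed that the quotients of $B_n(\Sigma_g)$ in which $B_n$ has cyclic image are nilpotent, and found the smallest nonabelian ones. She deduced from Kolay's theorem that every other quotient has order at least $n!$. Since then, Kolay's theorem has been extended to other Artin groups [8, 11], and special quotients of $B_2(\Sigma_g)$ have been enumerated [2].

This paper asks how large a quotient must be if it comes from neither of Tan's two sources. Call $G$ *exotic* if it is not nilpotent and does not map onto $S_n$. To our knowledge, $n!$ was the best lower bound available for such quotients. Put
$$N=n+2g-2.$$

**Theorem 1.1 (Smallest exotic quotients of $B_n(\Sigma_g)$).** *Let $g\ge1$.*

(a) *If $n\ge400$, every exotic quotient $G$ of $B_n(\Sigma_g)$ satisfies*
$$\log_3|G|\ \ge\ \min\{\,4^{g-1}(2N^2-N-2),\ 2^{n/20}\,\}.$$
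*The first term is the smaller one when $n\ge50g+400$.*

(b) *If $g\ge2$ or $n$ is odd, there is an exotic quotient with*
$$\log_3|G|\ \le\ 4^{g-1}(2N^2-N+1).$$
*If $g=1$ and $n$ is even, there is one with $\log_3|G|\le 2N^2+2N$.*

(c) *Suppose that $n\ge50g+400$, and that $g\ge2$ or $n$ is odd. Then the socle of an exotic quotient of minimum order is a direct power of an orthogonal group $P\Omega^\pm_{2N}(3^f)$.*

Our second result holds in the whole range of Tan's theorem. Let $Q$ be a nilpotent quotient of $B_n(\Sigma_g)$ through which the sign character factors, as $\varepsilon\colon Q\to\{\pm1\}$. The fibre product $\{(s,q)\in S_n\times Q:\operatorname{sgn}s=\varepsilon(q)\}$ is again a quotient, and we call it *split*.

**Theorem 1.2 (Smallest non-split quotients).** *Let $n\ge5$ and $g\ge1$, and let $G$ be a quotient of $B_n(\Sigma_g)$.*

(a) *If $G$ is neither nilpotent nor split, then $|G|\ge2^{n-1}n!$. The bound is attained by $(\mathbb Z/2\wr S_n)/\langle(1,\dots,1)\rangle$ and by no other group.*

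(b) *If the image of $\sigma_1^2$ is not central, then $|G|\ge4^{g(n-1)}(n-1)!$.*

For the disk, the method gives an exact answer.

**Theorem 1.3 (Smallest exotic quotient of $B_n$).** *For $n\ge400$, the unique exotic quotient of $B_n$ of minimum order is $PSp_{2\lfloor(n-1)/2\rfloor}(3)$.*

Nonabelian simple groups are exotic, so we obtain the following.

**Corollary 1.4.** *For $n\ge400$, the smallest nonabelian simple quotient of $B_n$ is $PSp_{2\lfloor(n-1)/2\rfloor}(3)$, and every nonabelian simple quotient of $B_n(\Sigma_g)$ satisfies the bound of Theorem 1.1(a).*

**Remarks 1.5 (Scope).**

1. We do not determine the least order of an exotic quotient when $n<50g+400$. For fixed $n$ and large $g$, our best lower bound is Theorem 1.2(b), which applies by Lemma 2.2.
2. The lower bounds in Theorems 1.1 and 1.3 use the classification of finite simple groups. Theorem 1.2 does not.

**Proof method.** The socle of a minimal exotic quotient is a power of a simple group. If the quotient is small, that group has a projective representation of dimension at most $2^{n/20}$. We show that any such representation contains vectors on which half twists act as in the Burau representation at a parameter $t\ne1$. These vectors span at least about $N$ independent subspaces. Pushing a point through the handles then produces a Heisenberg relation, which accounts for the factor $4^g$.

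The study of the images of the operators $\sigma_i-1$ goes back to Formanek [7] and Sysoeva [16]. Larsen and Rowell [14] characterized the finite images of unitary representations of $B_n$ of exponential degree, and our Lemma 3.9(a) is in the same spirit. Heisenberg groups appear in the representation theory of surface braid groups in [3, 5]. The examples for Theorem 1.1(b) are representations of Prym type, as in [15]. Theorem 1.2(b) adapts Kolay's count of conjugates of a half twist.

Section 2 collects facts about half twists. Section 3 treats representations of small dimension. The three theorems are proved in Section 4.

## 2 Half twists and exotic quotients

In this section and the next, $\Sigma$ is either $\Sigma_g$ or an open disk, in which case we put $g=0$. It carries $n$ marked points. Its braid group is $\Gamma$ and its pure braid group is $P$. A bar denotes the image in $G$.

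An *arc* is an embedded segment whose endpoints are marked and whose other points are not. The half twist along an arc $\alpha$ is $\tau_\alpha$. Two arcs are *adjacent* if they meet only in one common endpoint. A *$j$-disk* is a disk with $j$ marked points. A *region* is a connected subsurface $Y$, and $B(Y)\le\Gamma$ is the group of braids supported in $Y$. If $Y$ has at least five marked points, $K(Y)$ is the group generated by all $\tau_\alpha\tau_\beta^{-1}$ with $\alpha,\beta\subset Y$. We write $K=K(\Sigma)$.

We use the following standard facts. See [4] for the presentations behind (B2) and (B3).

**(B1)** We have $f\tau_\alpha f^{-1}=\tau_{f\alpha}$. Half twists along disjoint arcs commute, and $\tau_\alpha\tau_\beta(\alpha)=\beta$ for adjacent arcs. By isotopy extension, $B(Y)$ is transitive on ordered families of disjoint disks, or of disjoint paths of arcs, with prescribed numbers of marked points. The same holds when one of the paths starts at a given boundary point or puncture of $Y$.

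**(B2)** The group $B(Y)$ is generated by the half twists along a path through all its marked points, together with the point-pushing subgroup of one marked point. If $Y$ has at least two marked points, then killing the half twists in its braid group leaves $H_1(Y)$.

**(B3)** The group $K(Y)$ is the normal closure in $B(Y)$ of $\tau_\alpha\tau_\beta^{-1}$, for any one pair of disjoint or adjacent arcs. It is perfect because $[B_5,B_5]$ is perfect [10]. In $B(Y)/K(Y)$ the half twists are equal and central. Hence $B(Y)=K(Y)B(Y')$ for every region $Y'\subset Y$ that has at least two marked points and carries $H_1(Y)$. In particular, $K(Y)$ has the transitivity properties in (B1) whenever two marked points are left over.

**(B4)** Let $h$ push a marked point along a simple loop that crosses an arc $\beta$ once. Then $h\beta$ is $\beta$ with a finger dragged along the rest of the loop. Sliding the finger to an endpoint of $\beta$ gives an arc $\epsilon$ adjacent to $\beta$, with $h\beta=\tau_\epsilon^{\pm2}\beta$. Suppose $\alpha$ is adjacent to $\beta$ at that endpoint and is missed by the loop. Then also $h\beta=\zeta^{\pm1}\beta$, where $\zeta=\tau_\epsilon\tau_\alpha^2\tau_\epsilon$ is the push around $\alpha$ along $\epsilon$.

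By (B2) and (B3), $G$ is nilpotent if and only if $\bar K=1$.

**Lemma 2.1 (Generation).** *Let $Z\subset Y$ be regions with at least five marked points, and let $\gamma\subset Z$ be an arc. Suppose that $B(Y)$ is generated by $B(Z)$ and elements $\tau_{\beta_i}^{e_i}$, where each arc $\beta_i$ meets $Z$ in at most a terminal segment. Then*
$$K(Y)\le H:=\langle K(Z),\ \tau_{\beta_i}^{e_i}\tau_\gamma^{-e_i}\rangle .$$
*In particular, suppose $Z=Y-D$, where $D\subset D^+\subset Y$ are disks and $D^+$ has at least five marked points, two of them outside $D$. Then $K(Z)$ and $K(D^+)$ generate $K(Y)$.*

*Proof.* The group $H$ does not depend on the choice of $\gamma$. By (B3), $B(Z)=K(Z)B(Z-\beta_i)$, and the second factor commutes with $\tau_{\beta_i}$. Hence $B(Z)$ normalizes $H$. So does each $\tau_{\beta_i}^{e_i}\in H\cdot B(Z)$. Thus $H$ is normal in $B(Y)$, and it contains $K(Y)$ by (B3).

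For the last claim, take $\gamma\subset D^+-D$, and take for the $\beta_i$ a path in $D^+$ through the marked points of $D$ and out to a marked point of $Z$. Then apply (B2). ∎

**Lemma 2.2 (Exotic quotients).** *Let $G$ be an exotic quotient of $\Gamma$. Then $\bar\sigma_1^2$ is not central. Moreover, $K(\Sigma-S)$ maps onto $\bar K$ for every set $S$ of at most $n-5$ marked points.*

*Proof.* The group $G/\bar P$ is a proper quotient of $S_n$, so $\bar K\le\bar P$. The point-pushing subgroups $\Pi_1,\dots,\Pi_n$ are normal in $P$, generate $P$, and are conjugate under $K$. Since $\bar K$ normalizes each $\bar\Pi_i$, they all have image $\bar P$.

Number the marked points so that the first two are not in $S$. Let $\Lambda$ be generated by the $\tau_\alpha^2$ for arcs $\alpha$ joining these two points. An element of $\Pi_1\cap\Pi_2$ is a loop of the first point that becomes trivial when the second point is forgotten, so it lies in $\Lambda$. Therefore
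$$\bar K\le[\bar P,\bar P]=[\bar\Pi_1,\bar\Pi_2]\le\bar\Lambda .$$
As $\bar K$ is perfect, $1\neq\bar K\le[\bar\Lambda,\bar\Lambda]$. Thus $\bar\sigma_1^2$ is not central. The second claim follows because $[\Lambda,\Lambda]\le K(\Sigma-S)$ by (B3). ∎

## 3 Projective representations of small dimension

Let $n\ge400$, let $G$ be an exotic quotient of $\Gamma$, and let $\mathbb F$ be $\mathbb C$ or $\overline{\mathbb F}_p$. Fix an irreducible projective representation $V$ of $\bar K$ over $\mathbb F$, of dimension $d$ with
$$2\le d\le2^{n/20}.$$
Let $\ell$ be the number of inequivalent projective representations obtained by twisting $V$ by elements of $\Gamma$. The goal of this section is the following proposition.

**Proposition 3.1 (Dimension bound).** *The field $\mathbb F$ is not $\mathbb C$. There are a root of unity $t\ne1$ in $\mathbb F$, of order $e$, and an integer $r\ge1$ for which one of the following holds.*

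(i) *We have $d\ge rN$ and $\ell r^2\ge e^{2g}$. If moreover $r=1$ and $V$ has an invariant nondegenerate symmetric or alternating form, then either $t=-1$ and the form is alternating, or $d\ge N+n-4$.*

(ii) *We have $d\ge\frac34rN$ and $\ell r^2\ge4e^{2g}$.*

We begin by choosing linear lifts. For a region $Y$, take the image of $K(Y)$ in $PGL(V)$, and let $\tilde K(Y)$ be the commutator subgroup of its preimage in $GL(V)$. This group is finite and perfect. Consequently, the groups attached to disjoint regions commute, and if $K(Y)$ fixes a line then $\tilde K(Y)$ fixes it pointwise. An invariant form on $V$ means one preserved by $\tilde K(\Sigma)$.

For a 6-disk $D$, let $I_D\subset\operatorname{End}(V)$ be spanned by the $x-1$ with $x\in\tilde K(D)$. Perfectness gives $I_D^2=I_D$. Let $m$ be the largest number of disjoint 6-disks with $I_{D_1}\cdots I_{D_m}\ne0$.

**Lemma 3.2 (Canonical lifts).** *We have $1\le m\le n/20$. For disjoint arcs $\alpha,\beta$, the element $\tau_\alpha\tau_\beta^{-1}$ has a unique lift $x(\alpha,\beta)\in GL(V)$ for which the eigenvalue $1$ has algebraic multiplicity greater than $d/2$. This lift lies in $\tilde K(D)$ for every 6-disk $D\supset\alpha\cup\beta$. For three disjoint arcs, $x(\alpha,\beta)x(\beta,\gamma)=x(\alpha,\gamma)$.*

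*Proof.* The groups $K(D)$ generate $K$, so $m\ge1$.

For disjoint 6-disks $D_i$, each composition factor of $V$ under $\prod\tilde K(D_i)$ is a tensor product of irreducible modules. Each nontrivial tensor factor has dimension at least 2, so at most $\log_2d\le n/20$ of them are nontrivial. The product $I_{D_1}\cdots I_{D_m}$ is nonzero and equals its own square, so it cannot annihilate every composition factor. Hence $m\le n/20$.

Now take $\lfloor n/6\rfloor>n/10$ disjoint 6-disks. By averaging, for one of them the trivial composition factors of $\tilde K(D)$ have total dimension greater than $d/2$. By (B3) this holds for every 6-disk. So every element of $\tilde K(D)$ has the stated eigenvalue property, and at most one lift of a given element can have it. The remaining claims follow. ∎

Given a *reference arc* $\rho$, we write
$$T_\alpha=x(\alpha,\rho),\qquad A_\alpha=T_\alpha-1$$
for arcs $\alpha$ disjoint from $\rho$. Uniqueness of the lifts gives $T_\alpha T_\beta T_\alpha^{-1}=T_{\tau_\alpha\beta}$. Thus the $T_\alpha$ commute for disjoint arcs and satisfy the braid relation for adjacent arcs.

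**Lemma 3.3 (Vectors with small support).** *Fix $\rho\subset D\subset D^+$, where $D$ is a $(2m+4)$-disk and $D^+$ is a $(2m+6)$-disk. Let $M$ be the fixed space of $\tilde K(D^+)$. For disjoint arcs $\alpha_1,\dots,\alpha_m$ outside $D^+$, the space $A_{\alpha_1}\cdots A_{\alpha_m}M$ is fixed pointwise by $\tilde K(\Sigma-\bigcup\alpha_i)$. For some choice of the arcs it is nonzero.*

*Proof.* Choose arcs $\rho_0,\dots,\rho_m\subset D$, disjoint from each other and from $\rho$. Let $\alpha_0$ be any arc outside $D$ that is disjoint from the other $\alpha_i$. The operators $T_{\alpha_i}$ and $x(\alpha_i,\rho_i)$ preserve the fixed space of $\tilde K(D)$ and agree on it. The $m+1$ pairs $\alpha_i\cup\rho_i$ lie in disjoint 6-disks, so the definition of $m$ gives
$$A_{\alpha_0}A_{\alpha_1}\cdots A_{\alpha_m}M=0.$$
Hence every line in $A_{\alpha_1}\cdots A_{\alpha_m}M$ is fixed by $K(\Sigma-D-\bigcup_{i\geq1}\alpha_i)$. It is also fixed by $K(D^+)$, because $T_{\alpha_1},\dots,T_{\alpha_m}$ preserve $M$. Lemma 2.1 gives the first claim.

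For the second, take disjoint 6-disks $D_1,\dots,D_m$ outside $D^+$, and put $U=I_{D_1}\cdots I_{D_m}V\ne0$. By maximality of $m$, the space $U$ is fixed by $\tilde K(D')$ for every 6-disk $D'\subset D^+$. So $U\subset M$, and $I_{D_1}\cdots I_{D_m}U=U$.

The group $\tilde K(D_i)$ is generated by elements $T_\alpha T_\beta^{-1}$ with $\alpha,\beta\subset D_i$. Therefore $I_{D_i}\subset\sum_{\alpha\subset D_i}A_\alpha R_i$, where $R_i$ is the algebra generated by these $T_\alpha$. The $R_i$ commute with each other and preserve $M$. Hence some $A_{\alpha_1}\cdots A_{\alpha_m}M$ with $\alpha_i\subset D_i$ is nonzero. ∎

**Definition 3.4 (Burau spaces).** Let $t\in\mathbb F^\times$, and let $Y$ be either $\Sigma$ or the complement of a $(2m+4)$-disk $\Delta$. For an arc $\alpha\subset Y$, let $W_\alpha$ be the space of vectors $w$ that are fixed by $\tilde K(Y-\alpha)$ and satisfy
$$T_\alpha w=-tw,\qquad A_\alpha A_\beta w=tw\tag{1}$$
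for every arc $\beta\subset Y$ adjacent to $\alpha$ and every reference arc $\rho\subset Y$ disjoint from $\alpha\cup\beta$.

It suffices to check (1) for one pair $(\beta,\rho)$. Indeed, the group generated by $K(Y-\alpha)$ and $\tau_\alpha\tau_\rho^{-1}$ then fixes the line $\mathbb Fw$, and it is transitive on such pairs.

Lifts of $f\in K(Y)$ carry $W_\alpha$ onto $W_{f\alpha}$, and $\tilde K(\Delta)$ preserves each $W_\alpha$. Note also that (1) alone implies
$$T_\alpha T_\beta w=T_\alpha w+A_\beta w+A_\alpha A_\beta w=A_\beta w.\tag{2}$$

**Lemma 3.5 (Existence of Burau vectors).** *There are $t\ne1$ and $Y$ as above such that the spaces $W_\alpha$ are nonzero and, if $Y\neq\Sigma$, the group $\tilde K(\Delta)$ acts nontrivially on some $W_\alpha$.*

*Proof.* Take arcs $\alpha_i$ as in the last claim of Lemma 3.3. Choose arcs $\beta_i$ adjacent to them, so that the paths $\alpha_i\cup\beta_i$ are disjoint and lie outside $D^+$. Expanding the braid relation gives
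$$C_i:=A_{\alpha_i}T_{\alpha_i}+A_{\alpha_i}A_{\beta_i}A_{\alpha_i}=A_{\beta_i}T_{\beta_i}+A_{\beta_i}A_{\alpha_i}A_{\beta_i}.$$
Choose a maximal set $J\subset\{1,\dots,m\}$ for which
$$U=\prod_{i\in J}C_i\prod_{i\notin J}A_{\alpha_i}\,M\ne0 .$$
By Lemma 3.3, $U$ is fixed by $\tilde K(\Sigma-\bigcup\alpha_i)$. By the second expression for $C_i$, this remains true when $\alpha_i$ is replaced by $\beta_i$ for any $i\in J$.

For $i\notin J$, maximality of $J$ gives $A_{\alpha_i}A_{\beta_i}=-T_{\alpha_i}$ on $U$. The operators $T_{\alpha_i}$ with $i\notin J$ commute and preserve $U$. Let $w\in U$ be a common eigenvector, with eigenvalues $-t_i$. Then $w$ satisfies (1) for $\alpha_i,\beta_i,t_i$.

We claim that some $t_i\neq1$. Suppose not. For $i\notin J$, equation (2) and the braid relation give
$$T_{\beta_i}A_{\beta_i}w=T_{\alpha_i}T_{\beta_i}T_{\alpha_i}w=-A_{\beta_i}w,$$
that is, $T_{\beta_i}^2w=w$.

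Let $Z$ be the complement of the paths $\alpha_i\cup\beta_i$ for $i\in J$ and of the arcs $\alpha_i$ for $i\notin J$. Let $S$ be the set of marked points outside $Z$, so $|S|\le3m$. The line $\mathbb Fw$ is fixed by:

- the group $K(Z)$;
- the element $\tau_{\beta_i}^2\tau_\rho^{-2}$, for each $i\notin J$;
- the element $\tau_\epsilon^2\tau_\rho^{-2}$, for each arc $\epsilon$ running in $Z$ to either end of a path $\alpha_i\cup\beta_i$ with $i\in J$.

The third item holds because such an $\epsilon$ misses one of $\alpha_i,\beta_i$.

These squared half twists push a marked point of $Z$ around all but one of the points of $S$ on each removed path or arc. By (B2) and van Kampen's theorem, they generate $B(\Sigma-S)$ together with $B(Z)$. By Lemma 2.1, $K(\Sigma-S)$ fixes $\mathbb Fw$. By Lemma 2.2, so does $\bar K$. This contradicts irreducibility and proves the claim.

Take $i\notin J$ with $t=t_i\ne1$, and put $\alpha=\alpha_i$. Choose a $(2m+4)$-disk $\Delta$ that contains the other $\alpha_j$ and misses $\alpha\cup\beta_i\cup\rho$. Then $w\in W_\alpha$ for $Y=\Sigma-\Delta$. If $\tilde K(\Delta)$ moves $w$, we are done.

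Otherwise, choose a $(2m+2)$-disk $\Delta'\subset\Delta$ containing the other $\alpha_j$. Both $\tilde K(\Delta)$ and $\tilde K(\Sigma-\alpha-\Delta')$ fix $w$. By Lemma 2.1, so does $\tilde K(\Sigma-\alpha)$. Hence $w\in W_\alpha$ for $Y=\Sigma$. ∎

Fix these $t$ and $Y$, and put $r=\dim W_\alpha$. Since $T_\alpha$ has finite order, $t$ is a root of unity. From now on all arcs lie in $Y$. The operators in any one formula use a common reference arc, disjoint from all the arcs involved.

**Lemma 3.6 (Intersection rules).**

(a) *If $\alpha,\beta$ are disjoint, then $A_\beta W_\alpha=0$.*

(b) *If they are adjacent, then $A_\beta$ agrees with $T_\alpha T_\beta$ on $W_\alpha$ and maps it isomorphically onto $W_\beta$.*

(c) *If they have four distinct endpoints and cross once, then $A_\beta$ is injective on $W_\alpha$.*

*Proof.* Part (a) holds by definition, and (b) follows from (2) and (B1).

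In (c), view $\alpha$ and $\beta$ as the diagonals of a square. For one of the two pairs $\delta,\delta'$ of opposite sides we have $\beta=(\tau_\delta\tau_{\delta'})^{-1}\alpha$. For $w\in W_\alpha$, parts (a), (b) and equation (1) give
$$T_\delta T_{\delta'}A_\beta w=A_\alpha T_\delta T_{\delta'}w=A_\alpha(w+A_\delta w+A_{\delta'}w)=(t-1)w.\qquad∎$$

Let $z_1,\dots,z_{n'}$ be the marked points of $Y$. Choose a graph that does not separate $\Sigma$, with vertices $z_1,z_2$ and with $2g+1$ arcs $\beta_0,\dots,\beta_{2g}$ as edges. Choose arcs $\delta_i$ from $z_i$ to $z_{i+1}$, for $2\le i<n'$, forming a path that meets the graph only at $z_2$.

**Lemma 3.7 (Independence).** *The $n'+2g-2$ spaces $W_{\beta_0},\dots,W_{\beta_{2g}},W_{\delta_2},\dots,W_{\delta_{n'-2}}$ are linearly independent.*

*Proof.* Suppose that a sum of vectors, one from each space, is zero. Assume first that the term from some $W_{\delta_i}$ is nonzero. Let $w$ be this term for the largest such $i$. The arc $\eta=\delta_{i+1}$ is adjacent to $\delta_i$ and disjoint from the arcs of all other nonzero terms.

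There need not be a reference arc that avoids all the terms, so we apply a single operator $x(\eta,\rho)$ instead. Choose $\rho=\delta_j$ with $j\ge3$ and $|j-i|\geq5$. Let $u$ be another term, and use a reference arc on the path that is disjoint from $\eta$, from $\rho$ and from the arc of $u$. Then $x(\eta,\rho)=T_\rho^{-1}T_\eta$, so
$$x(\eta,\rho)u-u=-T_\rho^{-1}A_\rho u.$$
This lies in $W_\rho$, because $\rho$ is equal to, adjacent to or disjoint from the arc of $u$.

It follows that $(x(\eta,\rho)-1)w\in W_\rho$. By Lemma 3.6(b), this vector is a nonzero element of $W_\eta$. But $W_\eta\cap W_\rho=0$, by Lemma 3.6 applied to an arc adjacent to $\eta$ and disjoint from $\rho$. This is a contradiction.

So only the terms from the $W_{\beta_s}$ remain. For each $s$ there is an arc from $z_3$ to $z_4$ that crosses $\beta_s$ once and misses the other edges. By Lemma 3.6(a) and (c), the term from $W_{\beta_s}$ vanishes. ∎

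**Lemma 3.8 (Heisenberg bound).** *Let $e$ be the order of $t$. Then $\ell r^2\ge e^{2g}$. If $Y\ne\Sigma$, then $\ell r^2\ge4e^{2g}$.*

*Proof.* Attach disjoint arcs $\alpha$ and $\gamma$ to the graph, running from $z_1$ to $z_3$ and from $z_2$ to $z_4$. Fix a reference arc $\rho$ away from all these arcs and from $z_5$.

Let $V_1,\dots,V_\ell$ represent the twists of $V$, and define $W^i_\alpha\subset V_i$ using the same $t$ and $Y$. Each $f\in\Gamma$ induces linear isomorphisms $V_i\to V_{f(i)}$. By uniqueness of the lifts, they carry $x(\eta,\eta')$ to $x(f\eta,f\eta')$. Since $\Gamma=K\cdot B(Y-\alpha)$, the group $B(Y-\alpha)$ permutes the spaces $W_\alpha^i$ transitively. It therefore acts by automorphisms on the algebra
$$E=\prod_{i=1}^\ell\operatorname{End}(W^i_\alpha),\qquad\dim E=\ell r^2 .$$

By Lemma 3.6(b), $\phi_s=A_\gamma A_{\beta_s}$ is an isomorphism $W_\alpha^i\to W_\gamma^i$ for every $i$. So $y_s=\phi_0^{-1}\phi_s$ is a unit of $E$, for $1\le s\le2g$. Let $h_s$ push $z_5$ along a simple loop in $Y$ that crosses $\beta_s$ once and misses $\alpha,\gamma,\rho$ and the other edges. Then $h_s$ fixes $y_u$ for $u\ne s$.

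By (B4), $h_s\beta_s=\zeta^{\pm1}\beta_s$, where $\zeta=\tau_\epsilon\tau_\alpha^2\tau_\epsilon$ and $\epsilon$ is adjacent to $\alpha$ and disjoint from $\gamma$ and $\rho$. Put $\hat\zeta=T_\epsilon T_\alpha^2T_\epsilon$. Applying Lemma 3.6(b) twice shows that $\hat\zeta=A_\alpha A_\epsilon=t$ on $W^i_\alpha$. On the other hand, $\hat\zeta$ commutes with $A_\gamma$ and is the identity on $W^i_\gamma$. Thus, on $W^i_\alpha$,
$$A_\gamma A_{h_s\beta_s}=\hat\zeta^{\pm1}A_\gamma A_{\beta_s}\hat\zeta^{\mp1}=t^{\mp1}\phi_s .$$
In other words, $h_s(y_s)=t^{\mp1}y_s$.

If $Y=\Sigma$, let $\mathcal B\subset E$ be the scalars. Otherwise let $\mathcal B$ be the subalgebra generated by the $x(\eta,\eta')$ with $\eta,\eta'\subset\Delta$. In that case the perfect group $\tilde K(\Delta)$ acts nontrivially on $W_\alpha$, so it has a composition factor of dimension at least 2, and $\dim\mathcal B\ge4$.

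Every $h_s$ fixes $\mathcal B$ pointwise. Hence the $e^{2g}$ subspaces $y_1^{a_1}\cdots y_{2g}^{a_{2g}}\mathcal B$, for $0\le a_s<e$, lie in distinct joint eigenspaces of the $h_s$. Therefore $\dim E\ge e^{2g}\dim\mathcal B$. ∎

**Lemma 3.9 (Invariant forms).**

(a) *The field $\mathbb F$ is not $\mathbb C$.*

(b) *Suppose that $Y=\Sigma$, that $r=1$, and that $V$ has an invariant nondegenerate symmetric or alternating form. Then either $t=-1$ and the form is alternating, or $d\ge N+n-4$.*

*Proof.* If $T_\beta$ is an isometry of a bilinear or Hermitian form, then $\ker A_\beta\perp\operatorname{im}A_\beta$. So Lemma 3.6 gives $W_\alpha\perp W_\beta$ for disjoint arcs.

(a) Suppose $\mathbb F=\mathbb C$. The nonzero algebraic integer $1-t$ has a conjugate of modulus at least 1. After applying an automorphism of $\mathbb C$, we may therefore assume that $|1+t|\le\sqrt3$.

Fix an invariant inner product and a path of six arcs $\eta_1,\dots,\eta_6$. Take a unit vector $w_1\in W_{\eta_1}$, and put $w_{i+1}=A_{\eta_{i+1}}w_i$. These are unit vectors by Lemma 3.6(b). Invariance under $T_{\eta_{i+1}}$ gives
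$$\langle w_i,w_{i+1}\rangle=\langle w_i+w_{i+1},-tw_{i+1}\rangle,$$
whence $|1+t|\cdot|\langle w_i,w_{i+1}\rangle|=1$. The Gram matrix of the $w_i$ is tridiagonal, with least eigenvalue $1-2\cos(\pi/7)/|1+t|<0$. This is impossible.

(b) Each $W_\alpha$ is isotropic. For $t=-1$ this holds because $W_\alpha\subset\ker A_\alpha\cap\operatorname{im}A_\alpha$. Otherwise it holds because $t^2\ne1$.

Let $\beta$ be adjacent to $\alpha$, let $w$ span $W_\alpha$, and put $w'=A_\beta w$. Invariance under $T_\beta$ gives
$$(1+t)\langle w,w'\rangle=0,\qquad\langle w,w'\rangle+\langle w',w\rangle=0.$$
If $t=-1$, the characteristic is odd, since $t\neq1$. So $W_\alpha\perp W_\beta$ unless $t=-1$ and the form is alternating. Outside that case, the $(n-4)$-dimensional space $W_{\delta_3}+\dots+W_{\delta_{n-2}}$ is orthogonal to the $N$-dimensional space of Lemma 3.7. Nondegeneracy gives the bound. ∎

*Proof of Proposition 3.1.* Combine Lemmas 3.7, 3.8 and 3.9. If $Y=\Sigma$ we obtain (i). Otherwise we obtain (ii), because $n-n'=2m+4\le N/4$. ∎

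## 4 Minimal exotic and non-split quotients

We first construct the examples, and then prove the lower bounds.

**Construction 4.1 (Quaternionic Prym quotients).** Let $\pi$ be the fundamental group of $\Sigma_g$ minus the marked points:
$$\pi=\Big\langle a_i,b_i,x_1,\dots,x_n\ \Big|\ \prod_{i=1}^g[a_i,b_i]\,x_1\cdots x_n=1\Big\rangle .$$
Suppose that $g\ge2$ or $n$ is odd. Then there is a surjection $\varphi\colon\pi\to Q_8\le SL_2(3)$ sending every $x_i$ to $-1$. For odd $n$, send $a_1,b_1$ to $\mathbf i,\mathbf j$. For even $n$, send $a_1,a_2$ to $\mathbf i,\mathbf j$. Send the other $a_i,b_i$ to 1.

Let $\mathcal R$ be the set of $Q_8$-conjugacy classes of the twists $\varphi\chi$, for $\chi\in H^1(\Sigma_g;\pm1)$. It has $\kappa=4^{g-1}$ elements. The group $\Gamma$ acts on $\pi$ by outer automorphisms that permute the classes of the $x_i$ and induce the identity on $H_1(\Sigma_g)$. So $\Gamma$ permutes $\mathcal R$. This action commutes with the transitive action by twisting, so its image has order at most $\kappa$.

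For $\psi\in\mathcal R$, put $V_\psi=H^1(\pi;\mathbb F_3^2)$, with coefficients twisted by $\psi$. It has dimension $2N$. The monodromy at each puncture is $-1$, so Poincaré duality and the symplectic form on $\mathbb F_3^2$ give a nondegenerate symmetric form on $V_\psi$. Each $f\in\Gamma$ induces isometries $V_\psi\to V_{f\psi}$, well defined up to sign. Let $G$ be the image of $\Gamma$ acting on the disjoint union of the projective spaces $\mathbb P(V_\psi)$.

If $g=1$ and $n$ is even, use instead the four characters $\pi\to\{\pm1\}\subset\mathbb F_3$ that send every $x_i$ to $-1$. The spaces $V_\psi$ are then symplectic of dimension $N$.

*Proof of Theorem 1.1(b).* Since $|O^\pm_{2N}(3)|/2<3^{2N^2-N}$, the group $G$ of Construction 4.1 has order at most $\kappa\,3^{\kappa(2N^2-N)}$. When $g=1$ and $n$ is even, it has order at most $4|PSp_N(3)|^4\le3^{2N^2+2N}$. These give the stated bounds.

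It remains to see that $G$ is exotic. The braid $\sigma_1$ acts by $x_1\mapsto x_1x_2x_1^{-1}$ and $x_2\mapsto x_1$, fixing the other generators. It fixes every $\psi$. On the values $c_i=c(x_i)$ of a cocycle it acts by
$$(c_1,c_2)\mapsto(2c_1-c_2,\ c_1),$$
so $\bar\sigma_1^3=1$.

The values $c_1,c_2,c_3$ are arbitrary, and their differences depend only on the cohomology class. Now $\sigma_2$ preserves $c_2-c_3$, while $\sigma_1$ changes it to $c_1-c_3$. Hence $\bar\sigma_1\ne\bar\sigma_2$, and $G$ is not nilpotent.

If $G$ mapped onto $S_n$, then $B_n$ would have noncyclic image in $S_n$. By Kolay's theorem that image would be all of $S_n$. But $S_n$ is not generated by elements of order 3. ∎

*Proof of Theorems 1.1(a), 1.1(c) and 1.3.* Let $n\ge400$, and let $G$ be an exotic quotient of $\Gamma$ of minimum order. Every proper quotient of $G$ is nilpotent, so $\bar K$ is its unique minimal normal subgroup. Thus $\bar K=X^k$ for a nonabelian simple group $X$. We view projective representations of $X$ as representations of the first factor.

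<u>Reduction to classical groups.</u> Assume that $\log_3|G|\le2^{n/20}$. By Proposition 3.1, $X$ has no nontrivial complex irreducible representation of degree at most $2^{n/20}$.

- This excludes the sporadic groups and the Tits group, each of which has one of degree at most $196883$ [6].
- It excludes the alternating group on $u$ letters. That group has one of degree $u-1$, and it has order at least $3^u$ once $u>2^{20}$.

In positive characteristic, the proposition gives $d\ge\frac34N>298$. This excludes the exceptional groups of Lie type, which have nontrivial irreducible projective representations of dimension at most 248.

So $X$ is a classical group over a field of order $q=p^f$. Let $V$ be its natural module, of dimension $d>298$. The order formulas and the description of $\operatorname{Aut}X$ in [12, §2.1] give the following.

| Type of $X$ | Lower bound for $\log_q\lvert X\rvert$ | Upper bound for $\ell$ |
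|---|---|---|
| linear or unitary | $d^2-4$ | $2fk$ |
| symplectic | $(d^2+d-4)/2$ | $fk$ |
| orthogonal | $(d^2-d-4)/2$ | $fk$ |

Therefore
$$\log_3|G|\ \ge\ \tfrac12\,\ell\,(d^2-d-4)\log_3p\ \ge\ 0.3\,\ell d^2,\tag{3}$$
and the term $-d$ can be dropped unless $X$ is orthogonal. In particular $d\le2^{n/20}$, so Proposition 3.1 applies to $V$.

<u>Closed surfaces.</u> If (ii) holds, or if $e\ge3$, then $\ell d^2\ge\frac94\cdot4^gN^2$. In that case (3) gives $\log_3|G|\ge0.67\cdot4^gN^2$, which exceeds both $4^{g-1}(2N^2-N-2)$ and $4^{g-1}(2N^2-N+1)$.

So assume that (i) holds with $t=-1$. Then $p$ is odd and $\ell\ge4^g/r^2$. Put $\lambda=2\cdot4^{-g}\log_3|G|$. By (3) there are three cases.

1. If $X$ is not orthogonal, then $\lambda\ge(d^2-4)/r^2\ge N^2-4$.
2. If $X$ is orthogonal and $r=1$, then $d\ge N+n-4$, so $\lambda>N^2$.
3. If $X$ is orthogonal and $r\ge2$, then
$$\lambda\ \ge\ \frac{d^2-d-4}{r^2}\log_3p\ \ge\ N^2-\frac Nr-\frac4{r^2}\ \ge\ N^2-\frac N2-1 .$$

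In every case $\lambda\geq N^2-N/2-1$, which is the inequality in Theorem 1.1(a).

If $n\ge50g+400$, then $2g\le n/25-16$ and $2\log_2N\le2\log_2(1.04n)<n/100+17$. Hence $4^{g-1}\cdot2N^2<2^{n/20}$. This completes the proof of (a).

Under the hypotheses of (c), part (b) now shows that $\log_3|G|\le2^{n/20}$ and $\lambda\le N^2-N/2+1/2$. This leaves only case 3, with $p=3$, $r=2$ and $d=2N$. That proves (c).

<u>The disk.</u> Here $N=n-2$. Put $s=2\lfloor(n-1)/2\rfloor$. A'Campo [1] proved that the Burau representation at $-1$ maps $B_{s+1}$ onto a subgroup of $Sp_s(\mathbb Z)$ containing the level 2 congruence subgroup. The same holds for $B_{s+2}$ acting on the homology of the closed hyperelliptic surface. Hence $PSp_s(3)$ is an exotic quotient of $B_n$, and
$$\log_3|G|\le s(s+1)/2<0.51N^2<2^{n/20}.$$

If (ii) holds, or if $r\ge2$, then $\ell d^2\ge\frac94N^2$, which contradicts (3). So (i) holds with $r=1$, and $d\ge N$.

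Linear and unitary groups are too large, since $(N^2-4)\log_32>0.51N^2$. So $V$ has an invariant form. The alternative $d\ge N+n-4$ contradicts (3). Therefore $t=-1$, the characteristic is odd, and $X=PSp_d(q)$.

Since $d\ge n-2$ is even, $d\ge s$. Thus $|X|\ge|PSp_s(3)|$, with equality only for $X=PSp_s(3)$. Minimality gives $G=PSp_s(3)$. ∎

*Proof of Theorem 1.2(b).* Suppose that $\bar\sigma_1^2$ is not central. We first note that
$$\bar\tau_\epsilon^2\text{ does not commute with }\bar\tau_\alpha\text{ when }\epsilon,\alpha\text{ are adjacent.}\tag{4}$$
Otherwise the relation $\sigma_1\sigma_2\sigma_1^2=\sigma_2^2\sigma_1\sigma_2$ would give $\bar\sigma_1^2=\bar\sigma_2^2$, and then all the $\bar\sigma_i^2$ would be equal. Each generator of $\Gamma$ in [4] commutes with some $\sigma_i$, so $\bar\sigma_1^2$ would be central.

Let $z_1,\dots,z_n$ lie along the path that defines the $\sigma_i$. Let $\omega_j$ be its part from $z_{j+1}$ to $z_n$, and let $H_j$ be the image of $B(\Sigma_g-\omega_j)$. For $1\le j\le n-1$, the subgroup $H_{j-1}\le H_j$ centralizes $\bar\sigma_j$. By (B1), the $H_j$-conjugates of $\bar\sigma_j$ include $\bar\tau_\alpha$ for every arc $\alpha$ from $z_{j+1}$ to one of $z_1,\dots,z_j$ that otherwise misses $\omega_j$. It suffices to find $4^gj$ such arcs with distinct $\bar\tau_\alpha$, since then $[H_j:H_{j-1}]\ge4^gj$.

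Write $\Sigma_g=D\cup R$, where $D$ is a disk and $R$ is a disk with $2g$ bands attached in $g$ interleaved pairs. Arrange that $z_{j+1}\in\partial D$, and that the other marked points and the rest of $\omega_j$ lie inside $D$. Fix another point $o\in\partial D$, and segments in $D-\omega_j$ from $o$ to $z_1,\dots,z_j$ that meet only at $o$.

For each set of bands there is an embedded path in $R$ from $z_{j+1}$ to $o$ that passes once over those bands and over no others. It can be drawn one pair of bands at a time. Appending the segments gives $4^gj$ arcs. Let $\alpha\ne\alpha'$ be two of them.

If they end at different points, there is an arc $\epsilon\subset D$ adjacent to $\alpha$ and disjoint from $\alpha'$. By (4), $\bar\tau_\alpha\ne\bar\tau_{\alpha'}$.

Otherwise, some band is used by exactly one of them, say $\alpha$. Push a third marked point along a loop that cuts across this band, crossing $\alpha$ once and missing $\alpha'$. This push commutes with $\tau_{\alpha'}$. By (B4) and (4), its image does not commute with $\bar\tau_\alpha$. Again $\bar\tau_\alpha\ne\bar\tau_{\alpha'}$. ∎

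*Proof of Theorem 1.2(a).* Let $G$ be non-nilpotent. Since $4^{n-1}(n-1)!>2^{n-1}n!$, part (b) allows us to assume that $c=\bar\sigma_1^2$ is central. By Lemma 2.2, $\bar K\not\le\bar P$, since that inclusion is all that its proof uses. Hence $G/\bar P=S_n$.

Making $\sigma_1^2$ central in $B_n$ gives the fibre product of $S_n$ and $\mathbb Z$ over $\mathbb Z/2$. So the image $H$ of $[B_n,B_n]$ in $G$ is the alternating group, and $\bar K=(\bar K\cap\bar P)H$.

Suppose that $\bar K$ centralizes $\bar P$. Since $\bar K$ is perfect, $\bar K=H$ and $\bar K\cap\bar P=1$. Then $G$ is the fibre product of $G/\bar P$ and $G/\bar K$ over $\mathbb Z/2$, so it is split.

Suppose instead that $\bar K$ does not centralize $\bar P$. By perfectness and the three subgroups lemma, it does not centralize $\bar P/\langle c\rangle$ either. By Goldberg's theorem [9], killing $\sigma_1^2$ in $B_n(\Sigma_g)$ gives $\pi_1(\Sigma_g)\wr S_n$. So some element of $\pi_1(\Sigma_g)$ has $n$ copies whose images $v_1,\dots,v_n\in\bar P/\langle c\rangle$ are not all equal. These images commute and are permuted by $S_n$. By double transitivity they are distinct.

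For $j<n$, the transposition $(j\ n)$ fixes $v_1,\dots,v_{j-1}$ and moves $v_j$. Hence
$$1<\langle v_1\rangle<\langle v_1,v_2\rangle<\dots<\langle v_1,\dots,v_{n-1}\rangle$$
is a strictly increasing chain, and $|G|\ge2^{n-1}n!$.

If equality holds, then $c=1$, the element $v_1$ has order 2, and $\bar P=\langle v_1,\dots,v_n\rangle$. So $\bar P$ is the quotient of $\mathbb F_2^n$ by its unique invariant line, and the image of $B_n$ is a complement to it. Thus $G\cong(\mathbb Z/2\wr S_n)/\langle(1,\dots,1)\rangle$.

Conversely, this group is a quotient of $\pi_1(\Sigma_g)\wr S_n$. It is neither nilpotent nor split, because its alternating subgroup does not centralize $\mathbb F_2^n/\langle(1,\dots,1)\rangle$. ∎

**Remark 4.2 (Large genus).** The construction in Theorem 1.1(b) works for all $n\ge5$. The proof of the matching lower bound needs $n$ to grow linearly with $g$, because Lemma 3.2 uses more than $2\log_2d$ disjoint 6-disks. We do not know whether the logarithm of the order of an exotic quotient must grow exponentially in $g$ when $n$ is fixed.
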